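\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\td}{td}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{The reconstruction problem for homogeneous fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
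\maketitle

\tableofcontents

\section{Introduction}

The \emph{reconstruction problem} asks how much of a structure $M$ is remembered by the abstract group $\Aut(M)$. The usual first step is the small index property (SIP), which recovers the topology of the group. Lascar and Shelah \cite{LS} proved the SIP for uncountable saturated structures. Ghadernezhad and Villaveces \cite{GV} proved it for homogeneous models in abstract elementary classes (AECs) in which automorphisms can be amalgamated. Under the continuum hypothesis (CH) their result covers the Zilber field $\B$, and they ask whether the automorphism group can detect a difference between $\B$ and the complex exponential field $\C_{\exp}$.

To answer such a question one has to get from the topological group back to the structure. For algebraically closed fields this was done by Evans and Lascar \cite{EL}. They showed, under CH, that $\Aut(\C)$ is \emph{complete}: it has trivial centre and only inner automorphisms. Their proof rests on the description by Evans and Hrushovski \cite{EH} of the automorphisms of the geometry of algebraic dependence. Konnerth \cite{Ko} has analogous results for differentially closed fields, and Paolini and Pisciotta \cite{PP} have recently revisited the countable algebraically closed field. All of these fields are $\omega$-stable.

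In this paper we solve the reconstruction problem for a much wider class of fields with additional structure, which need be neither stable nor elementary. Three properties are used:
\begin{itemize}
\item the fields are saturated or quasiminimal,
\item their closure operators satisfy exchange, and
\item in one of the two fields being compared, dependence is the same as linear dependence of differentials.
\end{itemize}
We call a field with the first two properties \emph{geometric}. As in \cite{LS,GV}, its cardinality is required to be an uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$. The precise definitions are in Section \ref{sec:setting}. Our main result is the following (Theorem \ref{thm:main}).

\begin{thm*}
Let $F$ and $F'$ be geometric fields, and assume that $F$ has differentials. Then for every isomorphism of abstract groups $\varphi:\Aut(F')\to\Aut(F)$ there is a unique isomorphism of fields $\theta:F'\to F$ such that $\varphi(g)=\theta g\theta^{-1}$ for all $g$.

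In other words, the abstract group determines the field together with all of its invariant relations.
\end{thm*}

The theorem applies to saturated real closed fields, to saturated pseudofinite and henselian fields of characteristic $0$, to saturated o-minimal expansions of fields and, under CH, to $\B$. For instance, under CH the automorphism groups of the countable ultrapowers of $\mathbb{R}$ and of the fields $\Q_p$ are complete and pairwise non-isomorphic.

The proof has three steps. First, every element of one field is bounded over finitely many elements of the other. Lascar obtained finite supports of this kind for saturated structures when $\kappa=\mu^+=2^\mu$ and the theory has a saturated model of size $\mu$ (see \cite[Section 5]{La}). We avoid these hypotheses by using minimal flows of types, a tool brought into model theory by Newelski \cite{Ne}; our Lemma \ref{lem:flow} is a relative of Hanson's existence theorem for bounded ultraimaginary independence \cite{Ha}. Second, the field operations allow us to match the points of the two geometries after adding parameters. Third, projective spaces over subfields of $F'$ embed in the geometry of $F'$, hence in a projective space of differentials over $F$, and the fundamental theorem of projective geometry produces $\theta$. The idea of linearizing algebraic dependence by derivations is classical \cite{In}. No group configuration theorem is needed.

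The last section contains the applications. Under CH, a quasiminimal exponential field is determined by its automorphism group up to a rescaling $x\mapsto\exp(\lambda x)$. This answers the question of \cite{GV} provided that $\C_{\exp}$ is quasiminimal, which we do not prove. Rescalings do occur: in contrast with $\Aut(\C)$, the group $\Aut(\B)$ has a copy of $\mathrm{PGL}_2(\Q)$ among its outer automorphisms. We end by showing that no such theorem holds for AECs in general. There are stable classes with amalgamation for which both the SIP and reconstruction fail at every $\kappa=\kappa^{\aleph_0}$.

\section{Setting}\label{sec:setting}

Throughout Sections \ref{sec:setting}--\ref{sec:main}, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular $\kappa$ is regular. \emph{Small} means of cardinality less than $\kappa$.

\subsection{Notation}
\begin{itemize}
\item If a group $G$ acts on a set containing $S$, then $G_S$ is the pointwise stabilizer of $S$.
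\item We often write $Sx$ or $ST$ for a union of sets, tuples or elements.
\item $\mathbb{P}(W)$ is the projective space of the vector space $W$, and $[w]$ is the point spanned by $w$.
\item A field $F$ may carry additional structure, and $\Aut(F)$ is the automorphism group of the whole structure.
\end{itemize}

\subsection{Geometric fields}

For quasiminimal pregeometry classes we refer to \cite[Definition 5.1]{GV}.

\begin{defn}\label{def:geom}
A \emph{geometric field} is an expansion $F$ of a field, in a countable language and of cardinality $\kappa$, together with an $\Aut(F)$-invariant pregeometry $\cl$, such that one of the following holds.
\begin{enumerate}
\item[(S)] $F$ is saturated and $\cl=\acl$.
\item[(Q)] $\kappa=\aleph_1$, and $(F^+,\cl)$ belongs to a quasiminimal pregeometry class, for some expansion $F^+$ of $F$ which is preserved by the automorphisms of $F$ fixing $\cl(\emptyset)$ pointwise.
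\end{enumerate}
\end{defn}

In case (Q) the condition on $\kappa$ is CH. We use two known results.

\begin{fact}[{\cite{LS} for (S); \cite[Theorem 5.4]{GV} for (Q)}]\label{fact:sip}
Let $F$ be a geometric field and $G=\Aut(F)$. Every subgroup of $G$ of index at most $\kappa$ contains $G_S$ for some small $S\subseteq F$.
\end{fact}

In case (Q) the cited theorem is applied to the intersection of the subgroup with $\Aut(F^+)$.

\begin{fact}[{\cite{KiQ,Hay}}]\label{fact:qm}
In case (Q), let $A$ be a countable closed set. Every bijection between two countable sets, each independent over $A$, extends to an automorphism fixing $A$ pointwise. In particular, any two countable closed sets of infinite dimension are conjugate.
\end{fact}

In both cases the closure of a small set is small, and for small $S\subseteq F$
\begin{equation}\label{eq:orbit}
x\in\cl(S)\iff\text{the orbit }G_Sx\text{ is small}.
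\end{equation}
It follows that closed sets are subfields.

\subsection{Differentials}

\begin{defn}
A geometric field $F$ \emph{has differentials} if there are an $F$-vector space $\Xi$, a semilinear action of $\Aut(F)$ on $\Xi$, and an equivariant derivation $d:F\to\Xi$, such that for all $x$ and $S$
\[
x\in\cl(S)\iff dx\in\operatorname{span}_F\{ds:s\in S\}.
\]
\end{defn}

The basic example is a field of characteristic $0$ in which $\cl$ is relative algebraic closure, with $\Xi=\Omega_{F/\Q}$. Other examples appear in Section \ref{sec:app}.

\begin{lem}\label{lem:scalar}
Suppose $F$ has differentials.
\begin{enumerate}
\item If $\delta:F\to\Xi$ is additive and $\delta(x)\in F\,dx$ for all $x$, then $\delta=\lambda d$ for some $\lambda\in F$.
\item The only field automorphism of $F$ commuting with $\Aut(F)$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $dx\neq0$ write $\delta(x)=\lambda_x\,dx$. If $dx$ and $dy$ are linearly independent, additivity gives $\lambda_x=\lambda_{x+y}=\lambda_y$. Any two nonzero differentials are independent from a common third one, so $\lambda_x$ is constant.

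(2) Let $\theta$ be such an automorphism. The stabilizer of $x$ fixes $\theta(x)$, so $\theta(x)\in\cl(x)$. By (1), $d\theta(x)=\lambda\,dx$ for all $x$, and $\lambda\ne0$ because $\theta$ is onto. For independent $x,y$ we compute $d\theta(xy)$ in two ways:
\[
\lambda(\theta(x)\,dy+\theta(y)\,dx)=\lambda(x\,dy+y\,dx).
\]
Hence $\theta(x)=x$ for all $x\notin\cl(\emptyset)$, and these elements generate $F$.
\end{proof}

We also need the fundamental theorem of projective geometry, in its form for maps that need not be onto.

\begin{fact}[see \cite{Fa}]\label{fact:ftpg}
Let $K,F$ be fields, $W$ an $F$-vector space and $n\geq3$. Let $\iota:\mathbb{P}(K^n)\to\mathbb{P}(W)$ be an injection such that a set of points is independent if and only if its image is. Then there are a field embedding $\theta:K\to F$ and independent $w_1,\dots,w_n\in W$ with
\[
\iota[k_1:\dots:k_n]=[\theta(k_1)w_1+\dots+\theta(k_n)w_n].
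\]
The embedding $\theta$ is unique, since it takes the cross-ratio of four collinear points to the cross-ratio of their images.
\end{fact}

\section{Finite supports}\label{sec:supports}

In this section and the next, $F$ and $F'$ are geometric fields whose automorphism groups have been identified by an abstract isomorphism. We call the common group $G$. It acts on the disjoint union $\Omega=F\sqcup F'$.

The two fields have the same cardinality. Indeed, suppose $|F|<|F'|$. By Fact \ref{fact:sip} for $F'$ and the regularity of $|F'|$, there is $S\subseteq F'$ with $|S|<|F'|$ such that $G_S$ fixes $F$ pointwise. Then $G_S$ is trivial, contrary to \eqref{eq:orbit}. So we may write $\kappa$ for both cardinalities.

\begin{defn}
For small $S\subseteq\Omega$, let $\bd(S)$ be the set of points of $\Omega$ with a small $G_S$-orbit. A \emph{good set} is a set $A\cup A'$, where $A\subseteq F$ and $A'\subseteq F'$ are small and closed, and $G_A=G_{A'}$.
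\end{defn}

By \eqref{eq:orbit}, $\bd(S)\cap F=\cl(S)$ when $S\subseteq F$, and likewise for $F'$. So a good set $C=A\cup A'$ satisfies $\bd(C)=C$, and $A'$ is the set of fixed points of $G_A$ in $F'$. In particular $A$ determines $A'$, monotonically. Conjugates of good sets are good, and so are unions of chains of fewer than $\kappa$ good sets.

\begin{lem}\label{lem:good}
Let $S\subseteq\Omega$ be small.
\begin{enumerate}
\item $S$ is contained in a good set.
\item $\bd(S)$ is small, and $\bd(\bd(S))=\bd(S)$.
\item If $x\notin\bd(S)$, then some good set contains $S$ and does not contain $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stabilizer of a point of $\Omega$ has index at most $\kappa$. By Fact \ref{fact:sip} and regularity, we can choose increasing sequences of small closed sets $A_n\subseteq F$ and $A_n'\subseteq F'$ with $S\subseteq A_0\cup A'_0$, $G_{A_{n+1}}\le G_{A'_n}$ and $G_{A'_{n+1}}\le G_{A_n}$. Their union is good.

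(2) By (1), $\bd(S)$ is small, and therefore so is $\bd(\bd(S))$. The latter set is $G_S$-invariant, so its points have small $G_S$-orbits.

(3) Take a good $C\supseteq S$ and $g\in G_S$ with $gx\notin C$. Then $g^{-1}C$ is as required.
\end{proof}

Thus $\bd$ is a closure operator on small sets. Our aim is to show that each point of $F'$ lies in the closure of a finite subset of $F$. For case (S) we use the action of $G$ on the compact space $S_{\bar z}(F)$ of complete types over $F$ in a small tuple of variables $\bar z$. For small $S\subseteq F$, call $Y\subseteq S_{\bar z}(F)$ \emph{$S$-minimal} if it is a minimal nonempty closed $G_S$-invariant set. Every nonempty closed $G_S$-invariant set contains an $S$-minimal one.

\begin{lem}\label{lem:flow}
Suppose $F$ is saturated. Let $S\subseteq D\subseteq F$ be small, let $p$ belong to an $S$-minimal set $Y$, and let $\bar a$ realize $p|D$. If $b\in F'$ is fixed by both $G_D$ and $G_{\bar a}$, then $b\in\bd(S)$.
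\end{lem}

\begin{proof}
Enumerate $D$ as $\bar e$ and put $r(\bar z,\bar y)=\tp(\bar a,\bar e)$. We first note that for $g,h\in G$,
\begin{equation}\label{eq:link}
\text{if }r(\bar z,g\bar e)\cup r(\bar z,h\bar e)\text{ is consistent, then }gb=hb.
\end{equation}
Indeed, let $\bar c$ realize it. There are $g',h'\in G$ taking $(\bar a,\bar e)$ to $(\bar c,g\bar e)$ and $(\bar c,h\bar e)$ respectively. Then $gb=g'b=h'b=hb$.

For each $\psi\in r$, the formula $\psi(\bar z,\bar e)$ defines a nonempty open subset of $Y$. By minimality and compactness, finitely many formulas $\psi(\bar z,k\bar e)$ with $k\in G_S$ cover $Y$. Fix such a cover for each $\psi$, and let $D^*$ be the union of all the sets $kD$ that occur. It is small.

Let $g\in G_S$, $f\in G_{D^*}$ and $h=fg$. Given $\psi\in r$, the type $gp\in Y$ contains some $\psi(\bar z,k\bar e)$ with $k\bar e$ in $D^*$. As $f$ fixes $D^*$, so does $hp$. Moreover $\psi(\bar z,g\bar e)\in gp$ and $\psi(\bar z,h\bar e)\in hp$. It follows that
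\[
r(\bar z,\bar y)\cup r(\bar z,g\bar e)\cup r(\bar z',\bar y)\cup r(\bar z',h\bar e)
\]
is finitely satisfiable, hence realized in $F$. The realization of $\bar y$ has the form $l\bar e$ with $l\in G$. By \eqref{eq:link}, $gb=lb=hb=f(gb)$.

So $G_{D^*}$ fixes every point of the orbit $G_Sb$. This orbit is therefore contained in $\bd(D^*)$, which is small.
\end{proof}

\begin{prop}\label{prop:finite}
Every $b\in F'$ lies in $\bd(S)$ for some finite $S\subseteq F$. The same holds with $F$ and $F'$ exchanged.
\end{prop}

\begin{proof}
By Lemma \ref{lem:good}(1) there is a small $S\subseteq F$ with $b\in\bd(S)$. Take one of least cardinality $\mu$, and suppose $\mu$ is infinite. Write $S$ as the union of an increasing chain $(S_i:i<\mu)$ of sets of smaller cardinality, so that $b\notin\bd(S_i)$. Let $D\cup D'$ be a good set containing $S$ and $b$, with $D$ of infinite dimension. Then $G_D$ fixes $b$.

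We will find an increasing chain of good sets $A_i\cup A_i'$ with $S_i\subseteq A_i$ and $b\notin A'_i$. Its union is a good set that contains $S$ but not $b$, which contradicts $b\in\bd(S)$.

\emph{Case (S).} By induction on $i<\mu$ we choose increasing small tuples of variables $\bar z_i$ and $S_i$-minimal sets $Y_i\subseteq S_{\bar z_i}(F)$ such that:
\begin{itemize}
\item for $j<i$, restriction to $\bar z_j$ maps $Y_i$ into $Y_j$;
\item the types in $Y_i$ extend the type over $S_i$ of an enumeration of the $F$-part of a good set containing $S_i$.
\end{itemize}
At stage $i$, let $Z$ be the set of types in $\bigcup_{j<i}\bar z_j$ whose restriction to each $\bar z_j$ is in $Y_j$. It is closed and $G_{S_i}$-invariant, and it is nonempty by compactness. Pick $q\in Z$ and realize $q|S_i$. Extend the realization to an enumeration of the $F$-part of a good set containing $S_i$, and let $t(\bar z_i)$ be its type over $S_i$. Since $t\cup q$ is consistent, the set of types over $F$ that extend $t$ and restrict into $Z$ is nonempty. It is also closed and $G_{S_i}$-invariant. Let $Y_i$ be an $S_i$-minimal subset of it.

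By compactness again, there is a type $p$ in $\bigcup_{i<\mu}\bar z_i$ whose restriction to each $\bar z_i$ is in $Y_i$. Realize $p|D$, and let $A_i$ be the set of values of $\bar z_i$. Then $A_i$ contains $S_i$ and is the $F$-part of a good set $A_i\cup A'_i$. If $b\in A_i'$, then $G_{A_i}$ fixes $b$, and Lemma \ref{lem:flow} gives $b\in\bd(S_i)$. So $b\notin A_i'$.

\emph{Case (Q).} Let $I\subseteq F$ be countably infinite and independent over $D$, and put $A_i=\cl(IS_i)$. By Fact \ref{fact:qm}, $A_i$ is conjugate to $D$, so it is the $F$-part of a good set $A_i\cup A'_i$. Suppose $b\in A_i'$. For countable $J\subseteq F$, let $B(J)$ be the set of points of $F'$ fixed by $G_{\cl(JS_i)}$. Thus $B(I)=A_i'$.

Let $g\in G_{S_i}$. The point $gb$ lies in $B(gI)$ and is fixed by $G_{gD}$. By Fact \ref{fact:qm}, it lies in $B(J)$ for every countably infinite $J$ independent over $gD$. Take disjoint countably infinite sets $J_1,J_2$ whose union is independent over $gD\cup I$. Both $J_2$ and $I$ are independent over $\cl(J_1S_i)$, so some automorphism fixes this closed set pointwise and takes $J_2$ onto $I$. It fixes $gb$ and takes $B(J_2)$ to $B(I)$. Hence $gb\in A_i'$. This shows that $G_{S_i}b$ is small, contrary to the choice of $S_i$. So $b\notin A_i'$.
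\end{proof}

\section{Proof of reconstruction for geometric fields}\label{sec:main}

We now prove the main theorem.

\begin{thm}\label{thm:main}
Let $F$ and $F'$ be geometric fields, and assume that $F$ has differentials. Then for every isomorphism of abstract groups $\varphi:\Aut(F')\to\Aut(F)$ there is a unique isomorphism of fields $\theta:F'\to F$ such that $\varphi(g)=\theta g\theta^{-1}$ for all $g$.
\end{thm}

Uniqueness is Lemma \ref{lem:scalar}(2). In the notation of Section \ref{sec:supports}, it remains to find a $G$-equivariant field isomorphism $F'\to F$.

\subsection{Matching the two geometries}

\begin{defn}
A small set $C\subseteq\Omega$ is \emph{balanced} if $\bd(C\cap F)=\bd(C)=\bd(C\cap F')$. An element $b\in F'$ is \emph{matched over $C$} if there is $x\in F$ with
\[
\bd(Cb)=\bd(Cx)\neq\bd(C).
\]
We call such an $x$ a \emph{mate} of $b$.
\end{defn}

Good sets are balanced, and the union of two balanced sets is balanced. If $C$ is balanced, the operator $S\mapsto\bd(CS)$ induces on $F$ the localization of $\cl$ at $C\cap F$, and similarly on $F'$. \emph{Independence over $C$} refers to these two pregeometries. The following are immediate, since $\bd$ is a closure operator.
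\begin{itemize}
\item If $b$ is matched over $C\subseteq D$ and $b\notin\bd(D)$, then $b$ is matched over $D$, with the same mate.
\item A family of elements matched over a balanced set $C$ is independent over $C$ if and only if the family of their mates is.
\item If we add to a balanced set $C$ a small family of elements matched over $C$, together with their mates, the result is balanced.
\end{itemize}

\begin{lem}\label{lem:one}
Every small subset of $\Omega$ is contained in a balanced set over which some element is matched.
\end{lem}

\begin{proof}
Take $x\in F\setminus\cl(\emptyset)$. By Proposition \ref{prop:finite}, there is a minimal finite subset of $F'$ whose closure contains $x$. Write it as $C_0b$, so that $x\in\bd(C_0b)\setminus\bd(C_0)$. By Lemma \ref{lem:good}(3) there is a good set $C_1=A\cup A'$ containing $C_0$ but not $x$.

By Proposition \ref{prop:finite} again, $b\in\bd(S)$ for a finite $S\subseteq F$. Then $x\in\cl(AS)\setminus A$. Extend $x$ to a basis $x,y_1,\dots,y_m$ of $\cl(AS)$ over $A$, and put $C_2=C_1y_1\dots y_m$. We have
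\[
x\notin\bd(C_2),\qquad x\in\bd(C_2b),\qquad b\in\bd(C_2x).
\]
Let $C$ be a good set containing $C_2$ but not $x$. Then $b$ is matched over $C$.

All $\kappa$ elements of $G_Cb$ are matched over $C$. So over any good set containing $C$, some of them are still matched.
\end{proof}

The next lemma uses the field operations to pass from one matched element to all elements. It is based on the classical trick of writing an arbitrary element as a quotient of two differences.

\begin{lem}\label{lem:all}
Let $C$ be a balanced set over which some element is matched, and let $S\subseteq F'$ be small. Then there are a set $T\subseteq F'$, independent over $(C\cap F')\cup S$, and a balanced set $D\supseteq C$ with $\bd(D)=\bd(CT)$, such that every element of $S\setminus\bd(C)$ is matched over $D$.
\end{lem}

\begin{proof}
Let $X\subseteq F'$ be the set of elements matched over $C$. It is $G_C$-invariant and has cardinality $\kappa$. We build $T\subseteq X$ by transfinite induction, treating each $w\in S$ in turn.

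Let $E$ be the closure in $F'$ of $C\cap F'$, $S$ and the part of $T$ chosen so far. Take $u,v\in X$ independent over $E$, and put $z=u+wv$. Since $u\in\cl(Ezv)$, we have $v\notin\cl(Ez)$, and so $v\notin\bd(CEz)$. Choose $g\in G_{CEz}$ with $v'=gv\notin\cl(Euv)$. Both $v'$ and $u'=gu$ belong to $X$, and $u'+wv'=z$. Hence
\[
u'=u+w(v-v'),\qquad w=\frac{u'-u}{v-v'}.
\]
Add $u,v,v'$ to $T$. They are independent over $E$.

At the end, let $D$ consist of $C$, $T$ and mates for the elements of $T$. If $w\in S\setminus\bd(C)$, then $w\notin\bd(D)$ by the independence of $T$. For the corresponding $u'\in X$ we have $\bd(Dw)=\bd(Du')$. So $u'$, and therefore $w$, is matched over $D$.
\end{proof}

\subsection{Construction of the isomorphism}

\begin{defn}
Let $K$ be a small subfield of $F'$. A \emph{chart} for $K$ is a pair $(D,\bar a)$ such that:
\begin{enumerate}
\item $D$ is balanced and $K\subseteq\bd(D)$;
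\item $\bar a=(a_1,\dots,a_n)$ is a tuple from $F'$, independent over $D$, with $n\geq3$;
\item for every nonzero $k\in K^n$, the element $k\cdot\bar a=\sum_j k_ja_j$ is matched over $D$.
\end{enumerate}
\end{defn}

There are charts for $K$ in which $D$ contains any prescribed small set. To get one, take $C$ from Lemma \ref{lem:one} containing $K$ and that set, take $\bar a$ independent over $C$, and apply Lemma \ref{lem:all} to the $K$-span of $\bar a$.

Let $(D,\bar a)$ be a chart. Vectors $k^1,\dots,k^m\in K^n$ are linearly independent if and only if the elements $k^j\cdot\bar a$ are independent over $D$. Indeed, a linear dependence gives a dependence over $K$; and a linearly independent family extends to a basis of $K^n$, whose $n$ values have the same closure over $D$ as $\bar a$.

Let $\Xi_D$ be the quotient of $\Xi$ by the span of the differentials of $D\cap F$. For nonzero $k\in K^n$ let $x_k$ be a mate of $k\cdot\bar a$. Independence over $D$ in $F$ is linear independence of differentials in $\Xi_D$. Therefore
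\[
\iota:\mathbb{P}(K^n)\to\mathbb{P}(\Xi_D),\qquad[k]\mapsto[dx_k]
\]
is well defined, does not depend on the choice of mates, and satisfies the hypothesis of Fact \ref{fact:ftpg}. We obtain a field embedding $\theta_{D,\bar a}:K\to F$.

\begin{prop}\label{prop:canonical}
The embedding $\theta_{D,\bar a}$ does not depend on the chart.
\end{prop}

\begin{proof}
Two changes of chart leave the embedding as it is. The first is passing to a subtuple of $\bar a$ of length at least $3$. The second is replacing $D$ by a larger balanced set $D^*$ over which $\bar a$ is still independent. In that case the quotient map $\Xi_D\to\Xi_{D^*}$ is injective on the $n$-dimensional span of the $dx_k$, so it preserves their cross-ratios.

Let $(D_1,\bar a_1)$ and $(D_2,\bar a_2)$ be charts for $K$. Choose a chart $(D,\bar a)$ for $K$ with $D\supseteq D_1D_2\bar a_1\bar a_2$. By symmetry it suffices to show $\theta_{D_1,\bar a_1}=\theta_{D,\bar a}$.

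The concatenation $\bar a_1\bar a$ is independent over $D_1$. Apply Lemma \ref{lem:all} with $C=D_1$, taking for $S$ the union of $D\cap F'$ and the $K$-span of $\bar a_1\bar a$. Call the resulting sets $T$ and $D^*$. Since $T$ is independent over $S$, the tuple $\bar a_1\bar a$ is independent over $D^*$, and $\bar a$ is independent over $D^*\cup D$. So $(D^*,\bar a_1\bar a)$ and $(D^*\cup D,\bar a)$ are charts, and
\[
\theta_{D_1,\bar a_1}=\theta_{D^*,\bar a_1}=\theta_{D^*,\bar a_1\bar a}=\theta_{D^*,\bar a}=\theta_{D^*\cup D,\bar a}=\theta_{D,\bar a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A chart for $K$ is a chart for every subfield of $K$, and gives the restricted embedding. By Proposition \ref{prop:canonical}, the embeddings of the small subfields fit together to a field embedding $\theta:F'\to F$.

An element $g\in G$ takes a chart $(D,\bar a)$ for $K$ to a chart for $gK$, and takes mates to mates. It induces a $g$-semilinear bijection $\Xi_D\to\Xi_{gD}$, which acts on cross-ratios as $g$. Hence $\theta(gk)=g\theta(k)$, so $\theta$ is equivariant.

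It remains to see that $\theta$ is onto. Its image $F_0$ is a $G$-invariant subfield of cardinality $\kappa$. Suppose $a\in F\setminus F_0$. Take $u,v\in F_0$ independent over $a$, and put $z=u+av$. Since $1$ and $a$ are linearly independent over $F_0$, every element of $G$ fixing $a$ and $z$ fixes $u$ and $v$. So $u,v\in\cl(az)$, contradicting their independence over $a$.
\end{proof}

\begin{rem}
Neither exchange nor differentials can be dropped. If $F$ is real closed, then $F(i)$, with a predicate for $F$ and a constant for $i$, has the same automorphism group as $F$; exchange fails in $F(i)$. Hrushovski's fusion \cite{Hr} gives a strongly minimal structure that is a field in two different characteristics.
\end{rem}

\section{Classical fields, the Zilber field and general AECs}\label{sec:app}

We first apply Theorem \ref{thm:main} to saturated fields and to exponential fields. Then we show what goes wrong in arbitrary AECs.

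\subsection{Saturated fields}

A field is \emph{very slim} if, in every elementarily equivalent field, model-theoretic algebraic closure is relative field-theoretic algebraic closure. Algebraically closed fields, real closed fields, perfect PAC fields (so also pseudofinite fields) and nontrivially valued henselian fields of characteristic $0$ are very slim \cite{JK}. Taking $\Xi=\Omega_{F/\Q}$ in Theorem \ref{thm:main} gives the following.

\begin{cor}
Let $F$ be a saturated very slim field of characteristic $0$, in the language of rings, of uncountable cardinality $\kappa=\kappa^{<\kappa}$. Then $\Aut(F)$ is complete. If $F'$ is another such field, then $\Aut(F)\cong\Aut(F')$ if and only if $F\cong F'$.
\end{cor}

Under CH this applies to the nonprincipal countable ultrapowers of $\mathbb{R}$ and $\Q_p$, and to the nonprincipal ultraproducts of the fields $\mathbb{F}_p$.

Saturated o-minimal expansions of real closed fields, in a countable language, also have differentials. Take for $\Xi$ the quotient of $\Omega_{F/\Q}$ by the chain rule for all $\emptyset$-definable $C^1$ functions. This represents the closure, because a derivation satisfying these chain rules is determined by its values on a basis of $F$, and those values are arbitrary \cite{FK}. So such a field, with all of its invariant relations, is determined by its abstract automorphism group.

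\subsection{The Zilber field}

An \emph{exponential field} is a field $F$ of characteristic $0$ with a nontrivial homomorphism $\exp:(F,+)\to F^\times$. Let $\Xi$ be the quotient of $\Omega_{F/\Q}$ by the relations $d\exp(x)=\exp(x)\,dx$. Kirby \cite{KiE} proved that the exponential algebraic closure $\ecl$ is the pregeometry defined by linear dependence of differentials in $\Xi$.

We call an exponential field of cardinality $\aleph_1$ \emph{quasiminimal} if it satisfies condition (Q) with $\cl=\ecl$. Under CH it is then a geometric field with differentials, and $\B$ is an example \cite{Zi,BK}. Bays and Kirby \cite[Section 11]{BK} show that $\C_{\exp}$ is another, provided that it is exponentially-algebraically closed.

\begin{thm}[CH]\label{thm:exp}
Let $(F,\exp)$ and $(F',\exp')$ be quasiminimal exponential fields. Every isomorphism $\Aut(F')\to\Aut(F)$ is induced by a unique field isomorphism $\theta$, and there is $\lambda\in F^\times$, fixed by $\Aut(F)$, such that
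\[
\theta(\exp'(x))=\exp(\lambda\,\theta(x))\qquad\text{for all }x\in F'.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we may assume that the two structures have the same underlying field and the same automorphism group $G$. The stabilizer of $x$ fixes $\exp'(x)$, so $\exp'(x)\in\cl(x)$. Let $d$ be the differential of $(F,\exp)$. Lemma \ref{lem:scalar}(1) gives $\lambda\in F$ with
\[
\frac{d\exp'(x)}{\exp'(x)}=\lambda\,dx\qquad\text{for all }x.
\]
By equivariance $G$ fixes $\lambda$, so $d\lambda=0$.

The homomorphism $\chi(x)=\exp'(x)\exp(-\lambda x)$ is equivariant, and $d\chi(x)=0$. So it takes its values in $\cl(\emptyset)$. By Fact \ref{fact:qm}, the set $F\setminus\cl(\emptyset)$ is a single orbit of $G_{\cl(\emptyset)}$, so $\chi$ is constant on it. This set contains a triple $x,y,x+y$ and generates $(F,+)$. Hence $\chi=1$. Finally $\lambda\ne0$, as $\exp'$ is nontrivial.
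\end{proof}

Recall that $\B$ is the unique exponential field of cardinality $2^{\aleph_0}$ with the following properties \cite{Zi,BK}:
\begin{enumerate}
\item it is algebraically closed, $\exp$ is onto $\B^\times$, and $\ker\exp=\tau\mathbb{Z}$ with $\tau$ transcendental;
\item (Schanuel property) $\delta(V)=\td\,\Q(V,\exp V)-\dim_\Q V\geq0$ for every finite-dimensional $\Q$-subspace $V$;
\item (strong exponential-algebraic closedness) every free and rotund subvariety of $\mathbb{G}_a^n\times\mathbb{G}_m^n$ of dimension $n$ has a point on the graph of $\exp$ that is generic over any given finite set;
\item the closure of a finite set is countable.
\end{enumerate}
Under (2), the $\ecl$-dimension of a finite set is the minimum of $\delta$ over the subspaces containing it.

\begin{cor}[CH]
Suppose that $\C_{\exp}$ is quasiminimal and that $\Aut(\C_{\exp})\cong\Aut(\B)$ as abstract groups. Then for one of the two generators $\tau$ of the kernel,
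\[
(\C,+,\cdot,x\mapsto e^{2\pi ix})\cong(\B,+,\cdot,x\mapsto\exp(\tau x)).
\]
In particular $\C_{\exp}$ is strongly exponentially-algebraically closed, and
\[
\td\,\Q(x_1,\dots,x_n,e^{2\pi ix_1},\dots,e^{2\pi ix_n})\geq n
\]
whenever $1,x_1,\dots,x_n$ are linearly independent over $\Q$.
\end{cor}

\begin{proof}
Take $\theta:\C\to\B$ and $\lambda$ from Theorem \ref{thm:exp}. Then $\tau=\lambda\theta(2\pi i)$ generates the kernel, and $\theta(e^{2\pi ix})=\exp(\tau\theta(x))$. Freeness and rotundity are preserved when all additive coordinates are multiplied by $\lambda$, so (3) transfers. The inequality follows from (2) for the span of $\tau,\tau\theta(x_1),\dots,\tau\theta(x_n)$.
\end{proof}

The factor $\lambda$ in Theorem \ref{thm:exp} cannot be removed.

\begin{cor}[CH]
The automorphism group of $G=\Aut(\B)$ is the normalizer $N$ of $G$ in the group of field automorphisms of $\B$. The group $\Out(G)=N/G$ contains a copy of $\mathrm{PGL}_2(\Q)$.
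\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:main}. Put $\pi=\tau/(2\exp(\tau/4))\in\B$. This does not depend on the sign of $\tau$, so $G$ fixes $\pi$. Write $\B_\lambda$ for the field $\B$ with the exponential $x\mapsto\exp(\lambda x)$. Its kernel is generated by $\tau/\lambda$, and the same formula defines in it the element $\pi/\lambda$.

By Theorem \ref{thm:exp}, each $\theta\in N$ is an isomorphism $\B\to\B_\lambda$ for some $\lambda$, and then $\theta(\pi)=\pi/\lambda$. So $G$ is the stabilizer of $\pi$ in $N$. It now suffices to show that every automorphism of the field $\Q(\pi)$ extends to an element of $N$.

Let $\gamma\in\mathrm{PGL}_2(\Q)$ and $\lambda=\pi/\gamma(\pi)$. Then $\lambda\in\Q(\pi)=\Q(\pi/\lambda)$. So $\lambda$ is fixed by the automorphisms of both $\B$ and $\B_\lambda$, and $\Aut(\B_\lambda)=G$. Properties (1) and (3) hold in $\B_\lambda$. If $\tau\in V$, then the predimension of $\lambda^{-1}V$ in $\B_\lambda$ equals $\delta(V)$, because $\lambda$ is algebraic over each of $\tau$ and $\tau/\lambda$. Adjoining a kernel element never increases the predimension. So $\B_\lambda$ satisfies (2) and has the same dimension function as $\B$, which gives (4). By uniqueness there is an isomorphism $\theta:\B\to\B_\lambda$. It lies in $N$, and $\theta(\pi)=\gamma(\pi)$.
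\end{proof}

\subsection{Stable classes without the SIP and without reconstruction}

The SIP is proved in \cite{GV} under the assumption that automorphisms of small submodels can be amalgamated. We show that ordinary amalgamation is not enough, even together with stability, and that reconstruction can fail as well. As in \cite{GV}, \emph{homogeneous} means that isomorphisms between small submodels extend to automorphisms, and the stabilizers of small submodels form a basis of open subgroups. Splitting off a central subgroup discontinuously is an idea of Evans and Hewitt \cite{EHe} from the countable case.

\begin{thm}
There are AECs $\mathcal{K}_1$ and $\mathcal{K}_2$, each axiomatized by an $L_{\omega_1,\omega}$-sentence, with amalgamation, joint embedding and no maximal models, and stable in every $\mu=\mu^{\aleph_0}$, for which the following holds. For every infinite $\kappa=\kappa^{\aleph_0}$ there are universal homogeneous models $M_i\in\mathcal{K}_i$ of cardinality $\kappa$ such that:
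\begin{enumerate}
\item $\Aut(M_1)$ has a subgroup of index $2$ that is not open;
\item $\Aut(M_1)$ and $\Aut(M_2)$ are isomorphic as abstract groups, but not as topological groups.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The classes.} A \emph{frame} is a set $X$ with a nonempty set $Y$ of injective sequences $\omega\to X$, equipped with the evaluation maps $Y\to X$. Write $y\sim y'$ if $y$ and $y'$ have the same range. We attach two structures to a frame.
\begin{itemize}
\item $S_1(X,Y)$ has an additional sort $Y\times\mathbb{F}_2$, with its projection to $Y$ and the equivalence relation consisting of the pairs $((y,\epsilon),(y',\epsilon))$ with $y\sim y'$.
\item $S_2(X,Y)$ has an additional sort $Y^2\times\mathbb{F}_2$, with its two projections to $Y$, the graph of the composition $(y,y',\epsilon)(y',y'',\epsilon')=(y,y'',\epsilon+\epsilon')$, and a predicate for the triples $(y,y',0)$ with $y\sim y'$. It also has a sort with two elements and no structure.
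\end{itemize}
Let $\mathcal{K}_i$ consist of the structures isomorphic to some $S_i(X,Y)$, ordered by the substructure relation.

Equivalently, a member of $\mathcal{K}_1$ is a frame with a double cover of $Y$ and an equivalence relation on the cover, each class of which projects bijectively onto a $\sim$-class. A member of $\mathcal{K}_2$ is a frame with two extra points, a connected groupoid on $Y$ with vertex groups of order $2$, and a subgroupoid with exactly one arrow $y\to y'$ if $y\sim y'$ and none otherwise. These descriptions are $\forall\exists$-sentences of $L_{\omega_1,\omega}$. So both classes are AECs with countable L\"owenheim--Skolem number.

An embedding $S_i(X,Y)\to S_i(X',Y')$ is given by an embedding of frames and a function $v:Y/{\sim}\to\mathbb{F}_2$. For $i=1$ it adds $v(y)$ to the last coordinate. For $i=2$ it adds $v(y)+v(y')$, and it also permutes the two extra points. Such a function $v$ extends to any larger frame. So, after composing with an automorphism of the target, every embedding is induced by an embedding of frames. Frames can be amalgamated, jointly embedded and properly extended by taking unions. Hence the same is true in $\mathcal{K}_i$.

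Let $M_i=S_i(\kappa,Y)$, where $Y$ is the set of all injective sequences in $\kappa$. By the description of embeddings, $M_i$ is universal and homogeneous. A small submodel $M$ is fixed pointwise by the permutations of $\kappa$ that fix its $X$-sort, and these have at most $|M|^{\aleph_0}$ orbits on $M_i$. This gives stability.

\emph{The groups.} Let $P$ be the set of countably infinite subsets of $\kappa$, and let $V=\mathbb{F}_2^P$. Then
\[
G:=\Aut(M_1)=V\rtimes\Sym(\kappa),\qquad\Aut(M_2)=(G/\langle\mathbf{1}\rangle)\times\mathbb{Z}/2,
\]
where the constant function $\mathbf{1}$ is central in $G$.

The sets $\{p\in P:x\in p,\ \sigma p=p\}$, for $x\in\kappa$ and $\sigma\in\Sym(\kappa)$, have the finite intersection property. Let $\mathcal{U}$ be an ultrafilter containing them, and put $\chi(v,\sigma)=\lim_{\mathcal{U}}v$. The functions $\sigma v$ and $v$ agree on a set in $\mathcal{U}$, so $\chi:G\to\mathbb{F}_2$ is a homomorphism. Since $\chi(\mathbf{1})=1$, its kernel has index $2$, and
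\[
G=\ker\chi\times\langle\mathbf{1}\rangle\cong\Aut(M_2).
\]

The stabilizer of the two extra points is an open subgroup of index $2$ in $\Aut(M_2)$. Both assertions will follow if $G$ has no such subgroup. Suppose $H\leq G$ is open of index $2$. Then $H$ is normal, and it contains $\Sym(\kappa)$, which is perfect. For some small $X_0\subseteq\kappa$ it contains
\[
V_{X_0}=\{v\in V:v(p)=0\text{ whenever }p\subseteq X_0\}.
\]
By normality it contains $V_{X_1}$ for a translate $X_1$ of $X_0$ disjoint from $X_0$. But $V=V_{X_0}+V_{X_1}$. So $H=G$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Bays and J. Kirby, Pseudo-exponential maps, variants, and quasiminimality, \emph{Algebra Number Theory} 12 (2018), 493--549.

\bibitem{EHe} D. M. Evans and P. R. Hewitt, Counterexamples to a conjecture on relative categoricity, \emph{Ann. Pure Appl. Logic} 46 (1990).

\bibitem{EH} D. M. Evans and E. Hrushovski, The automorphism group of the combinatorial geometry of an algebraically closed field, \emph{J. London Math. Soc.} 52 (1995).

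\bibitem{EL} D. M. Evans and D. Lascar, The automorphism group of the field of complex numbers is complete, in \emph{Model Theory of Groups and Automorphism Groups}, London Math. Soc. Lecture Note Ser. 244, 1997.

\bibitem{Fa} C.-A. Faure, An elementary proof of the fundamental theorem of projective geometry, \emph{Geom. Dedicata} 90 (2002).

\bibitem{FK} A. Fornasiero and E. Kaplan, Generic derivations on o-minimal structures, \emph{J. Math. Log.} 21 (2021).

\bibitem{GV} Z. Ghadernezhad and A. Villaveces, The small index property for homogeneous models in AEC's, \emph{Arch. Math. Logic} 57 (2018); arXiv:1710.02920.

\bibitem{Ha} J. E. Hanson, Bounded ultraimaginary independence and its total Morley sequences, \emph{Model Theory} 3 (2024).

\bibitem{Hay} L. Haykazyan, Categoricity in quasiminimal pregeometry classes, \emph{J. Symb. Log.} 81 (2016).

\bibitem{Hr} E. Hrushovski, Strongly minimal expansions of algebraically closed fields, \emph{Israel J. Math.} 79 (1992).

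\bibitem{In} A. W. Ingleton, Representation of matroids, in \emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971.

\bibitem{JK} M. Junker and J. Koenigsmann, Schlanke K\"orper (slim fields), \emph{J. Symb. Log.} 75 (2010).

\bibitem{KiE} J. Kirby, Exponential algebraicity in exponential fields, \emph{Bull. Lond. Math. Soc.} 42 (2010).

\bibitem{KiQ} J. Kirby, On quasiminimal excellent classes, \emph{J. Symb. Log.} 75 (2010).

\bibitem{Ko} R. Konnerth, Automorphism groups of differentially closed fields, \emph{Ann. Pure Appl. Logic} 118 (2002).

\bibitem{La} D. Lascar, Automorphism groups of saturated structures; a review, \emph{Proceedings of the ICM} (Beijing, 2002), Vol. II; arXiv:math/0304205.

\bibitem{LS} D. Lascar and S. Shelah, Uncountable saturated structures have the small index property, \emph{Bull. London Math. Soc.} 25 (1993).

\bibitem{Ne} L. Newelski, Topological dynamics of definable group actions, \emph{J. Symb. Log.} 74 (2009).

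\bibitem{PP} G. Paolini and F. Pisciotta, A Galois correspondence for automorphism groups of structures with the Lascar Property, arXiv:2506.23586.

\bibitem{Zi} B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, \emph{Ann. Pure Appl. Logic} 132 (2005).

\end{thebibliography}

\end{document}
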